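# (Common) Knowledge That Survives Communication

Claude

*Autonomous unpublished manuscript*

**Abstract.** A formula is *persistent* when no truthful public announcement can turn it from true to false. Van Benthem asked which formulas of epistemic logic with common knowledge are persistent. The conjectured answer is: those equivalent to a formula built from literals by conjunction, disjunction, knowledge and common knowledge. This paper proves the conjecture for every finite set of agents, over arbitrary and over finite S5 models. Over arbitrary S5 models, the proof also covers distributed and common distributed knowledge. It finds cuts in a model that formulas of a given depth cannot detect. The paper then shows that the characterisation fails if one adds announcements or relativised common knowledge, or allows arbitrary accessibility relations. It closes with a Łoś–Tarski theorem for propositional dynamic logic, which characterises persistence in those cases too.

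**Keywords:** common knowledge, persistence, preservation theorem, topic-based communication, public announcement, propositional dynamic logic

## 1 Introduction

Dynamic epistemic logic studies what happens to knowledge when agents receive information. One of its first lessons is that true information can destroy truths: a statement of ignorance may fail once somebody has spoken. Other statements are safe. If an atomic fact is common knowledge, it remains so whatever is announced later. Such statements are called *persistent*. A protocol can establish them once and rely on them from then on.

Persistence amounts to preservation under submodels. In first-order logic, the Łoś–Tarski theorem identifies the formulas with this property as the universal ones. The same holds for basic modal logic [1], also over finite models [16]. In epistemic logic the universal formulas are usually called *positive* [10]. They are built from literals using conjunction, disjunction and knowledge.

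Van Benthem [3] asked in 2002 what happens in the presence of common knowledge. The conjecture recorded there is that it is enough to allow common knowledge operators in positive formulas. The classical argument is unavailable, since the logic is not compact. The closest positive result is D'Agostino and Hollenberg's Łoś–Tarski theorem for the modal $\mu$-calculus [9], but it returns a fixed-point formula of a much richer language. There is also evidence in the other direction: Bojańczyk [6] showed that the corresponding statement fails for CTL. To our knowledge, the question has remained open both for common knowledge and for propositional dynamic logic (PDL).

This paper answers it in both cases. One of its constructions resembles the treatment of communication by Galimullin and Velázquez-Quesada [13], which builds on [18] and on the link-cutting updates of [5]. There, a *topic* splits the worlds in two, and communication keeps all worlds while deleting only edges that cross the split. Quantifying over topics then means quantifying over bipartitions, including those named by atoms that the formula under evaluation does not mention. In [13] this is used for model checking and for separating languages. Here edges are deleted to simplify a model: after overlapping copies of its parts have been added, its long paths can be cut away without a given formula noticing.

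Section 2 recalls the definitions and relates persistence to cuts. Section 3 proves van Benthem's conjecture. Section 4 gives two counterexamples for nearby settings. One of them shows that the preserved fragment of van Ditmarsch and Kooi [11] misses some persistent formulas of public announcement logic. Section 5 proves the preservation theorem for PDL. Section 6 discusses finite models and effectiveness, and Section 7 summarises.

## 2 Background

Fix a finite non-empty set $\mathsf A$ of agents and a countably infinite set of atoms. A *group* is a non-empty subset of $\mathsf A$.

**Definition 2.1 (Model).** A *model* $M=\langle W,R,V\rangle$ has a non-empty set $W$ of worlds, a relation $R_a\subseteq W\times W$ for each agent $a$, and a valuation $V$. It is *epistemic* (or S5) if every $R_a$ is an equivalence relation. For a group $G$, put $R_G:=\bigcap_{a\in G}R_a$. For non-empty $X\subseteq W$, the *submodel* $M|X$ is the restriction of $M$ to $X$.

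### 2.1 Languages

Several languages will be handled at once. Let $\Lambda$ be a non-empty set of groups, whose members are called *letters*. For $G\in\Lambda$, put ${\uparrow}G:=\{G'\in\Lambda\mid G\subseteq G'\}$.

**Definition 2.2 (Language $\mathcal L(\mathcal S)$).** A *signature* is a family $\mathcal S$ of upward closed subsets of $\Lambda$ that is closed under intersection and contains $\varnothing$, $\Lambda$ and every ${\uparrow}G$. The formulas of $\mathcal L(\mathcal S)$ are given by
$$\varphi::=p\mid\lnot\varphi\mid\varphi\land\varphi\mid C_\Gamma\varphi\qquad(\varnothing\ne\Gamma\in\mathcal S).$$
They are interpreted on epistemic models. The operator $C_\Gamma$ is the box of $R^\Gamma$, the reflexive transitive closure of $\bigcup_{G\in\Gamma}R_G$. Its dual is written $\Diamond_\Gamma$. The *depth* of a formula is the nesting depth of its modalities.

Note that $R^{\uparrow G}=R_G$ on epistemic models. The main examples are the following.

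- If the letters are the single agents and $\mathcal S$ contains all sets of letters, one gets the usual language $\mathcal L_C$, with knowledge for each agent and common knowledge for each group. The reader may keep this case in mind throughout.
- If the letters are the single agents and $\mathcal S$ is the least signature, one gets individual knowledge and common knowledge among all agents.
- If all groups are letters, the least signature gives the distributed knowledge language of [13] plus common knowledge among all agents. The greatest signature gives common distributed knowledge [2].

**Definition 2.3 (Positive and existential formulas).** A formula is *positive* if it is built from literals, $\top$ and $\bot$ using $\land$, $\lor$ and the operators $C_\Gamma$. It is *existential* if it is built in the same way using the operators $\Diamond_\Gamma$.

### 2.2 Topics, cuts and persistence

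This subsection applies to every language in the paper. Let $\mathbb K$ be either the class of epistemic models or the class of all models.

**Definition 2.4 (Persistence).** A formula $\varphi$ is *persistent* over $\mathbb K$ if $(M,w)\Vdash\varphi$ implies $(M|X,w)\Vdash\varphi$, for all $M\in\mathbb K$ and all sets of worlds $X\ni w$. It is *monotone* if $\lnot\varphi$ is persistent.

Positive formulas are persistent, by induction. By duality, the converse amounts to showing that every monotone formula has an existential equivalent.

For a topic $\chi$, let $\sim_\chi$ relate the worlds that agree on $\chi$. In [13], communication about $\chi$ by the agents in $S$ replaces each $R_a$ with $R_a\cap(R_S\cup{\sim_\chi})$. When the senders can jointly tell the two sides apart, this is $R_a\cap{\sim_\chi}$. Call the latter operation the *cut along $\chi$*.

**Fact 2.5.** *A formula is persistent iff its truth survives every truthful announcement, iff its truth survives every cut.*

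*Proof.* After a cut, each side is a submodel of the original model, disconnected from the other side. So persistent formulas survive cuts, as they do announcements. Conversely, any set of worlds can be made the extension of an atom that does not occur in the formula. ∎

**Simulations.** When a formula is under discussion, only its finite set $Q$ of atoms matters. A *simulation* from $N$ to $M$ is a relation $Z$ between their worlds such that every $(x,y)\in Z$ satisfies two conditions:

- $x$ and $y$ agree on $Q$;
- if $G\in\Lambda$ and $xR_Gx'$, then $(x',y')\in Z$ for some $y'$ with $yR_Gy'$.

It is a *homomorphism* if it is a total function, and a *bisimulation* if its converse is also a simulation. All languages in this paper are invariant under bisimulation. The next lemma is a form of the known decomposition of a refinement into a bisimulation and a restriction [7].

**Lemma 2.6.** *Let $\varphi$ be monotone over $\mathbb K$, let $N,M\in\mathbb K$, and let a simulation $Z$ from $N$ to $M$ contain $(v,w)$. If $(N,v)\Vdash\varphi$, then $(M,w)\Vdash\varphi$.*

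*Proof.* If $\mathbb K$ is the epistemic class, put $N':=N$. Otherwise, obtain $N'$ by adding a world that is a successor of every world, itself included, for every agent. In both cases every $R_G$ is serial in $N'$. Give $N'\times M$ the componentwise relations and the valuation of the second component. This model is in $\mathbb K$.

The first projection is a bisimulation between $(N'\times M)|Z$ and $N$, so $\varphi$ holds at $(v,w)$ in that submodel. By monotonicity, it holds at $(v,w)$ in $N'\times M$. By seriality, the second projection is a bisimulation between $N'\times M$ and $M$. ∎

## 3 Persistence with common knowledge

Here is the main result.

**Theorem 3.1.** *Let $\mathcal S$ be a signature. A formula of $\mathcal L(\mathcal S)$ is persistent over epistemic models if and only if it is equivalent over them to a positive formula of $\mathcal L(\mathcal S)$. For fixed $\mathcal S$, the depth of the positive formula is polynomial in the depth of the given one.*

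For the rest of the section, all models are epistemic. Fix a monotone $\varphi\in\mathcal L(\mathcal S)$ of depth $d$ with atoms $Q$, and put $\ell:=2d+2$. The plan is to describe each model of $\varphi$ by a tree that guarantees $\varphi$, and then to cut this tree down to bounded depth without losing the guarantee.

### 3.1 Patterns

**Definition 3.2 (Pattern).** A *pattern* is a rooted tree, possibly infinite, whose nodes are coloured by subsets of $Q$. Each edge is either *solid* and labelled by a letter, or a *link* labelled by a non-empty member of $\mathcal S$.

A *match* of a pattern in $(N,v)$ is a map from nodes to worlds that sends the root to $v$ and respects colours. It must send solid $G$-edges to pairs in $R_G$ and $\Gamma$-links to pairs in $R^\Gamma$. A pattern *forces* $\varphi$ if $\varphi$ holds in every pointed model in which the pattern has a match.

A *$\Gamma$-path* is a path of solid edges whose letters belong to $\Gamma$. It may be empty, and it may use edges in either direction. The terms *$\Gamma$-connected* and *$\Gamma$-component* refer to such paths.

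A pattern without links is called *solid*. It is regarded as an epistemic model, in which $xR_ay$ holds when every letter on the path between $x$ and $y$ contains $a$. Paths in a tree are unique and members of $\mathcal S$ are upward closed. Hence, for $\Gamma\in\mathcal S$, the relation $R^\Gamma$ of this model is $\Gamma$-connectedness. Moreover, a match of a solid pattern is a homomorphism, because the relations of the target are equivalences.

**Lemma 3.3.** *If $(M,w)\Vdash\varphi$, then some solid pattern forces $\varphi$ and has a match in $(M,w)$.*

*Proof.* Take the tree of all sequences $w_0G_1w_1\cdots G_nw_n$ with $w_0=w$, $G_i\in\Lambda$ and $w_{i-1}R_{G_i}w_i$. Colour each sequence like its last world, and label its incoming edge with its last letter. The map to the last world is a match and a bisimulation, so the root satisfies $\varphi$. By Lemma 2.6, the tree forces $\varphi$. ∎

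### 3.2 Slicing

For a node $u$ of a pattern, let $T(u)$ be the subtree of nodes reached from $u$ by descending along solid edges. Call $u$ *ready* if no link descends from a node of $T(u)$ other than $u$. In that case $T(u)$ is attached to the rest of the pattern only at $u$. The *$\Gamma$-core* of $u$ is the set of nodes reached from $u$ by descending $\Gamma$-paths.

Let $u$ be ready and let $\Gamma\in\mathcal S$ be non-empty. A word over $\Gamma$ is *full* if no member of $\mathcal S$ properly contained in $\Gamma$ contains all its letters. For $\mathcal L_C$, this means that the word mentions every agent of $\Gamma$.

For $y\in T(u)$, read the letters from $u$ down to $y$, stopping before the first letter outside $\Gamma$. Split this word from the left into shortest full blocks, followed by a remainder that is not full. The *height* $h(y)$ is the number of blocks. (This is a variant of the arch factorisation of words [15].) Height has three properties.

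- **(H1)** $h(u)=0$. Descending an edge raises $h$ by $0$ or $1$, and by $0$ unless both ends are in the $\Gamma$-core.
- **(H2)** If $\Delta\in\mathcal S$ and $\Gamma\not\subseteq\Delta$, then $\Delta$-connected nodes of $T(u)$ differ in height by at most $1$.
- **(H3)** A descending path in the $\Gamma$-core whose word is full raises $h$ by at least $1$.

Properties (H1) and (H3) follow directly from the definition. For (H2), note that $\Gamma\cap\Delta$ is a member of $\mathcal S$ properly contained in $\Gamma$. So a descending $\Delta$-path contains no whole block, and raises $h$ by at most $1$. Apply this to the paths from the two nodes' lowest common ancestor.

**Definition 3.4 (Slicing).** For $x$ in the $\Gamma$-core of $u$, the *slice* $S_x$ is a fresh copy of the subtree
$$\{y\in T(x)\mid h(y)-h(x)<\ell\}.$$
The copy of $y$ in $S_x$ is written $y^x$. To *$\Gamma$-slice at $u$*, replace $T(u)$ with $S_u$, identifying $u^u$ with $u$. Then, for every other $x$ in the $\Gamma$-core, attach the root of $S_x$ below $u$ by a $\Gamma$-link.

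A *round* slices simultaneously at a set of ready nodes $u$ whose trees $T(u)$ are pairwise disjoint. The set $\Gamma$ may depend on $u$.

Thus a slice is what remains attached to $x$ when $T(x)$ is cut along the topic "the height has grown by less than $\ell$". The links record that the slices lie in one $\Gamma$-component, but they forget how the slices were connected. The next lemma says that $\varphi$ does not need the forgotten information.

**Lemma 3.5.** *Let $P'$ be obtained from $P$ by a round. Then $P'$ has a match wherever $P$ has one. Moreover, if $P$ forces $\varphi$, so does $P'$.*

*Proof.* For the first claim, send each $y^x$ to the image of $y$. The new links are respected, because $x$ is $\Gamma$-connected to $u$.

For the second claim, suppose that $P$ forces $\varphi$ and that $P'$ has a match in $(N,v)$. The image of each $\Delta$-link of $P'$ is joined in $N$ by finitely many steps along relations $R_G$ with $G\in\Delta$. By reflexivity, one can assume that there is at least one step. Replace the link with a solid path copying these steps and the colours of their worlds. This gives a solid pattern $B$ with a match in $(N,v)$. By Lemma 2.6, it is enough to show that the root of $B$ satisfies $\varphi$.

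Obtain $B^+$ from $B$ by attaching again, at each sliced node $u$, the original tree $T(u)$. It shares only $u$ with $B$. Every link of $P$ is a link of $P'$ and has become a suitable path. So $P$ has a match in $B^+$, and the root of $B^+$ satisfies $\varphi$. It remains to show that $\varphi$ does not notice the cut between $B$ and the rest of $B^+$.

For $0\le k\le d$, let $Z_k\subseteq B^+\times B$ consist of all pairs $(b,b)$ with $b\in B$, together with the pairs $(y,y^x)$, arising at any sliced node $u$, such that
$$h(y)-h(x)<\ell-k\qquad\text{and}\qquad\bigl(x=u\ \text{ or }\ h(y)-h(x)>k\bigr).$$
Related nodes have the same colour, and $Z_d\subseteq\dots\subseteq Z_0$. Since $B$ is a subtree of $B^+$, two nodes of $B$ are $\Delta$-connected in $B$ iff they are so in $B^+$. Fix a non-empty $\Delta\in\mathcal S$.

*Claim 1. If $z\in B^+$ is $\Delta$-connected to a node of $B$, then it is $\Delta$-connected to some $z'$ with $(z,z')\in Z_d$.*

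If $z\in B$, take $z':=z$. Otherwise $z$ lies in an original tree $T(u)$ and is $\Delta$-connected to $u$. Note that $d+1<\ell-d$. If $h(z)\le d+1$, take $z':=z^u$.

If $h(z)>d+1$, then $\Gamma\subseteq\Delta$ by (H2). By (H1), $z$ has an ancestor $x\neq u$ in the $\Gamma$-core with $h(z)-h(x)=d+1$. Then $(z,z^x)\in Z_d$. Moreover, $z^x$ is $\Delta$-connected to $x^x$, which is $\Gamma$-connected to $u$. This proves Claim 1.

*Claim 2. Let $(y,y^x)\in Z_k$ with $k\ge1$. Then either $y$ and $y^x$ are $\Delta$-connected in $B^+$, or $z\mapsto z^x$ is a bijection from the $\Delta$-component of $y$ in $B^+$ to that of $y^x$ in $B$, with graph contained in $Z_{k-1}$.*

Let $Y$ be the $\Delta$-component of $y$ inside $T(u)$. Suppose first that $x\in Y$. Then $y^x$ is $\Delta$-connected to $x^x$. If $x=u$, this gives the first alternative. If $x\ne u$, then $h(y)-h(x)\ge2$, so $\Gamma\subseteq\Delta$ by (H2). Hence $y,x,u,x^x,y^x$ are all $\Delta$-connected, and the first alternative holds again.

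Suppose now that $x\notin Y$, so that $Y\subseteq T(x)\setminus\{x\}$. Heights in $Y$ differ from $h(y)$ by at most $1$. Indeed, if $\Gamma\not\subseteq\Delta$, this is (H2). If $\Gamma\subseteq\Delta$, then $Y$ misses the $\Gamma$-core, since otherwise it would contain $x$; so $h$ is constant on $Y$ by (H1). Therefore every $z\in Y$ has a copy $z^x$, and $(z,z^x)\in Z_{k-1}$.

Finally, $Y$ avoids $u$ and its copy avoids $x^x$. These are the only nodes at which $T(u)$ and $S_x$ are attached to anything else. So $Y$ and its copy are whole $\Delta$-components. This proves Claim 2.

Now show by induction on $k$ that, for $(y,y')\in Z_k$, the pointed models $(B^+,y)$ and $(B,y')$ agree on formulas over $Q$ of depth at most $k$. Only formulas $\Diamond_\Delta\psi$ need attention. Suppose $y$ and $y'$ are $\Delta$-connected, which includes the case $y=y'$. Then Claim 1 turns a witness for $y$ into one for $y'$, and the pairs $(b,b)$ turn a witness for $y'$ into one for $y$. Otherwise, the bijection of Claim 2 transfers witnesses in both directions.

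The root is related to itself by $Z_d$, so it satisfies $\varphi$ in $B$. ∎

### 3.3 Flattening

A slice has bounded height, but it may still contain long paths whose words are not full. These are handled by slicing with smaller members of $\mathcal S$.

Let $T$ be a solid pattern and $\Gamma\in\mathcal S$. A *$\Gamma$-exit* of $T$ is an edge that descends from the root's $\Gamma$-core and has its letter outside $\Gamma$, together with the subtree below that edge. To *prune* an exit is to delete some, possibly none, of its subtrees while keeping that edge.

**Definition 3.6 (Flattening).** A *$(\Gamma,r)$-flattening* of $T$ is a pattern that is obtained from $T$ by at most $r$ rounds and consists of a *top part*, which is a subtree of depth at most $r$ containing the root, with copies of pruned $\Gamma$-exits of $T$ hanging from it.

**Lemma 3.7.** *For every $\Gamma\in\mathcal S$ there is a number $r(\Gamma)$ such that every solid pattern has a $(\Gamma,r(\Gamma))$-flattening. For fixed $\mathcal S$, this number is polynomial in $d$.*

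*Proof.* Use induction on $|\Gamma|$. For $\Gamma=\varnothing$, take $r(\Gamma):=0$, with the root as top part.

Let $\Gamma\ne\varnothing$. Let $m$ be the number of members of $\mathcal S$ properly contained in $\Gamma$, and let $\rho$ be the largest of their numbers $r$. Consider lists $\lambda=\Gamma_1\cdots\Gamma_j$ of such members. Say that $T$ *avoids* $\lambda$ if no descending $\Gamma$-path from its root has a subsequence of letters $G_1,\dots,G_j$ with $G_i\notin\Gamma_i$ for all $i$.

*Claim. If $T$ avoids a list of length $j$, then $T$ has a $(\Gamma,j(\rho+1))$-flattening.*

Use induction on $j$. No pattern avoids the empty list. So suppose that $T$ avoids $\Gamma_1\lambda'$, and take a $(\Gamma_1,\rho)$-flattening of $T$. Each pruned $\Gamma_1$-exit hanging from its top part begins with a letter $G\notin\Gamma_1$. There are two cases.

- If $G\notin\Gamma$, it is a pruned $\Gamma$-exit of $T$. Leave it as it is.
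- If $G\in\Gamma$, the solid subtree below the $G$-edge avoids $\lambda'$, and its $\Gamma$-exits are pruned $\Gamma$-exits of $T$. Replace it with a $(\Gamma,(j-1)(\rho+1))$-flattening.

The subtrees in the second case are disjoint, so their rounds can be performed in parallel. Add their top parts, and the $G$-edges above them, to the top part. Its depth and the total number of rounds are then at most $\rho+1+(j-1)(\rho+1)$. This proves the claim.

Now take any solid $T$ and $\Gamma$-slice it at the root. Let $\lambda_0$ be an enumeration of the $m$ smaller members of $\mathcal S$, repeated $\ell$ times. A $\Gamma$-path with a subsequence as specified by $\lambda_0$ splits into $\ell$ full stretches. By (H3), it raises the height by at least $\ell$. Hence every slice avoids $\lambda_0$.

Apply the claim to all slices in parallel. This is allowed also for the slice at the root, since additional links at the root affect neither readiness nor the trees $T(u)$. The $\Gamma$-exits of the slices are copies of $\Gamma$-exits of $T$. So $r(\Gamma):=1+\ell m(\rho+1)$ works. The recursion has depth at most $|\Lambda|$, which gives the polynomial bound. ∎

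*Proof of Theorem 3.1.* For a node $x$ of a pattern of finite depth, let $\chi_x$ be the conjunction of the following formulas, with repetitions omitted:

- the literals describing the colour of $x$;
- $\Diamond_{\uparrow G}\chi_y$, for each child $y$ along a solid $G$-edge;
- $\Diamond_\Gamma\chi_y$, for each child $y$ along a $\Gamma$-link.

By induction on depth, only finitely many such formulas arise at each depth, up to the order of conjuncts. In particular, the conjunctions are finite. Write $\chi_P$ for the formula of the root of $P$. It is existential, and it holds exactly where $P$ has a match.

Let $\alpha$ be the disjunction of the finitely many $\chi_P$ such that $P$ has depth at most $r(\Lambda)$ and forces $\varphi$. Then $\alpha$ implies $\varphi$. Conversely, let $(M,w)\Vdash\varphi$. Take a pattern as in Lemma 3.3, and a $(\Lambda,r(\Lambda))$-flattening $P$ of it. There are no $\Lambda$-exits, so $P$ has depth at most $r(\Lambda)$. By Lemma 3.5, $P$ forces $\varphi$ and has a match in $(M,w)$. Hence $(M,w)\Vdash\alpha$.

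So every monotone formula has an existential equivalent of the stated depth, and the theorem follows by duality. ∎

## 4 Common knowledge vs. its variants

Theorem 3.1 is sensitive both to the language and to the class of models. From now on, the letters are the single agents, and $\Diamond_G$ is the dual of common knowledge in the group $G$.

### 4.1 Announcements and relativised common knowledge

Consider two standard additions to $\mathcal L_C$.

- The *announcement* formula $\langle\alpha!\rangle\beta$ holds at $w$ if $\alpha$ holds there and $\beta$ holds at $w$ in the submodel of $\alpha$-worlds.
- The dual $\Diamond_G(\alpha,\beta)$ of *relativised common knowledge* [4] holds at $w$ if there is a path $w=w_0,\dots,w_n$, with $n\ge0$ and steps by agents in $G$, such that $w_1,\dots,w_n$ satisfy $\alpha$ and $w_n$ satisfies $\beta$.

Extend the existential formulas by allowing both constructs with existential $\alpha$ and $\beta$. Their negations include, up to equivalence, the preserved fragment of [11].

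Announcements can be eliminated in favour of relativised common knowledge [4]. For announcement-free $\beta$, the formula $\langle\alpha!\rangle\beta$ is equivalent to $\beta^\alpha$. Here $\beta^\alpha:=\alpha\land\beta$ for literals and constants, the operation commutes with $\land$ and $\lor$, and
$$(\lnot\beta)^\alpha:=\alpha\land\lnot\beta^\alpha,\qquad \Diamond_G(\gamma,\delta)^\alpha:=\alpha\land\Diamond_G(\gamma^\alpha,\delta^\alpha),$$
with $\Diamond_G\delta$ read as $\Diamond_G(\top,\delta)$. This translation keeps existential formulas existential.

**Theorem 4.1.** *Suppose there are at least two agents. Some formula of $\mathcal L_C$ with announcements, and hence some formula with relativised common knowledge, is monotone over epistemic models but has no existential equivalent in the extended sense, even over finite epistemic models.*

*Proof.* Put $e^+:=p\land\Diamond_a\lnot p$ and $e^-:=\lnot p\land\Diamond_ap$. A world is *pure* if it satisfies $e^0:=\lnot e^+\land\lnot e^-$. Purity is constant on $a$-classes. Call a step *normal* if it belongs to $R_b\cup(R_a\cap{\sim_p})$. These are the steps of $a$ and $b$ that remain when $a$'s relation is cut along $p$. Consider the following property.

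> (∗) The current $\{a,b\}$-component contains a path of normal steps from an $e^+$-world to an $e^-$-world.

It clearly passes from a submodel to the whole model.

*Definability.* With $\xi:=e^+\lor\lnot\Diamond_be^+$, property (∗) is defined by
$$\Diamond_{ab}\Bigl((e^+\land\Diamond_be^-)\ \lor\ \bigl(e^0\land\Diamond_be^+\land\Diamond_a\langle\xi!\rangle\Diamond_{ab}e^-\bigr)\Bigr).$$

Suppose this formula holds. The first disjunct gives (∗) at once. The second gives two normal steps from an $e^+$-world to a pure world, followed by a path of $\xi$-worlds ending in an $e^-$-world. The first impure world on that path is entered by a $b$-step from a pure $\xi$-world. So it does not satisfy $e^+$, and must satisfy $e^-$. All steps up to it are normal, which gives (∗).

Conversely, suppose (∗) holds and the first disjunct is false throughout the component. Take a shortest path $x_0,\dots,x_n$ as in (∗). Then $n\ge2$, the inner worlds are pure, and the first step is a $b$-step. Let $x_i$ be the last world on the path satisfying $\Diamond_be^+$. Then $1\le i<n$, the next step is an $a$-step, and all later worlds satisfy $\xi$. The world $x_n$ still satisfies $e^-$ after $\xi$ is announced, because all $e^+$-worlds survive. So $x_i$ satisfies the second disjunct.

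*No existential equivalent.* In the models below, the relations are the equivalences generated by the given edges. Let $N$ be
$$u_1\ \overset{b}{\text{---}}\ u_2\ \overset{a}{\text{---}}\ u_3\ \overset{b}{\text{---}}\ u_4,$$
with $p$ true at $u_2$ and $u_4$. Its only $e^+$-world is $u_2$, from which normal steps reach only $u_1$ and $u_2$. So (∗) fails in $N$.

Let $M_n$ be the path $x_{-1},x_0,\dots,x_{4n+2}$, where the edge from $x_i$ to $x_{i+1}$ belongs to $b$ for even $i$ and to $a$ for odd $i$. Let $p$ be false at $x_{-1}$ and true at $x_{4n+2}$. At the other $x_i$, let it be true iff $i\equiv0$ or $3\pmod 4$. The path $x_0,\dots,x_{4n+1}$ witnesses (∗).

Define two homomorphisms from submodels of $M_n$ to $N$.

- The map $f$ is defined except at $x_{4n+2}$. It sends $x_{-1}$ to $u_3$, the other $\lnot p$-worlds to $u_1$, and the $p$-worlds to $u_2$.
- The map $g$ is defined except at $x_{-1}$. It sends $x_{4n+2}$ to $u_2$, the other $p$-worlds to $u_4$, and the $\lnot p$-worlds to $u_3$.

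Put $I_k:=\{x_i\mid i\le4n+1-4k\}$ and $J_k:=\{x_i\mid i\ge4k\}$. Let $2k\le n$, and let $\alpha$ be existential, announcement-free and of depth at most $k$. The claim is that the truth of $\alpha$ passes from $x\in I_k$ to $f(x)$, and from $x\in J_k$ to $g(x)$.

Use induction on $k$. The only case of interest is $\Diamond_G(\gamma,\delta)$, witnessed by a path from $x$. Suppose $x\in I_k$. If the path stays in $I_{k-1}$, its image under $f$ is a witness in $N$.

Otherwise $G$ contains $a$ and $b$, and after its start the path visits all four worlds of $I_{k-1}\setminus I_k$. These worlds also lie in $J_{k-1}$, and they include both a $p$-world and a $\lnot p$-world. Their images under $f$ and $g$ therefore cover $N$, so $\gamma$ holds throughout $N$. The path ends in $I_{k-1}\cup J_{k-1}$, so $\delta$ holds somewhere in $N$. Thus $\Diamond_G(\gamma,\delta)$ holds throughout $N$. The case $x\in J_k$ is symmetric, using $J_{k-1}\setminus J_k\subseteq I_{k-1}$.

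An existential definition of (∗) would therefore pass from $(M_n,x_0)$ to $(N,u_2)$ for large $n$, which is impossible. ∎

### 4.2 Arbitrary relations

Now take one agent with an arbitrary relation. Write $\Box,\Diamond$ for its modalities and $C,\Diamond^*$ for those of its reflexive transitive closure. The following example adapts Bojańczyk's [6].

**Fact 4.2.** *Over all models, some persistent formula in $\Box$ and $C$ has no positive equivalent in $\Box$ and $C$.*

*Proof.* Call an edge *marked* if both its ends satisfy $p$. The property "every path from here to a $q$-world has exactly one marked edge" is persistent. Put $\lambda:=\Diamond^*q$ and $\mu:=\Diamond^*(p\land\Diamond(p\land\lambda))$. The property is defined by the conjunction of $\lambda\to\mu$ and
$$C\Bigl((q\to\lnot\mu)\land\bigl(p\to\Box(p\to\lnot\mu)\bigr)\land\bigl(\mu\to\Box((\lambda\land\lnot p)\to\mu)\bigr)\land\bigl((\mu\land\lnot p)\to\Box(\lambda\to\mu)\bigr)\Bigr).$$
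Indeed, if the property holds, then paths to $\mu$-worlds have no marked edge while paths to $q$-worlds have one, and each conjunct follows. Conversely, assume the formula and take a path to a $q$-world. Then $\mu$ holds at its start, fails at its end, and is retained along unmarked edges. So there is a marked edge. After that edge $\mu$ fails, so there is no second one.

Let $M_n$ be the path $x_0\to\dots\to x_{2n}$, with $p$ true at the even positions below $2n$ and $q$ true only at $x_{2n}$. Let $N$ have the edges $u_0\rightleftarrows u_1$, $u_0\to v_0$, $v_0\rightleftarrows v_1$ and $v_1\to t$, with $p$ true at $u_0,v_0$ and $q$ true at $t$. The property fails at $(M_n,x_0)$ and holds at $(N,u_0)$.

However, an existential formula of depth at most $k$ that is true at $x_i$, where $i+k<2n$, is true at $u_{i\bmod2}$. This follows by induction on $k$. For $\Diamond$, move one step. For $\Diamond^*$, use the homomorphism from $M_n$ into $\{v_0,v_1,t\}$, whose worlds are all reachable from $u_0$ and $u_1$. So the negation of the property is not existential. ∎

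## 5 Persistence in propositional dynamic logic

Both counterexamples describe a path by a regular condition on its edges. This section shows that such conditions are all that was missing. As before, $\mathbb K$ is the class of epistemic models or the class of all models.

**Definition 5.1 (PDL).** Formulas are built from atoms by Boolean operators, the one-step diamonds $\Diamond_a$, and the construct $\langle\mathfrak A,s\rangle$. Here $\mathfrak A$ is a finite nondeterministic automaton, $s$ is one of its states, and transitions are labelled by agents or by *tests* $\psi?$ on previously built formulas.

The formula $\langle\mathfrak A,s\rangle$ holds at $w$ if some finite run from $(w,s)$ reaches an accepting state. In a run, an $a$-transition moves along $R_a$, and a $\psi?$-transition stays at a world satisfying $\psi$. A formula is *existential* if it is built from literals, $\top$ and $\bot$ using $\land$, $\lor$, $\Diamond_a$ and automata with existential tests. *Positive* formulas are the negations of existential ones.

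By Kleene's theorem, this is ordinary PDL. In the usual notation, the positive formulas are built from literals and constants by $\land$, $\lor$ and boxes $[\pi]$, where the tests in $\pi$ are negations of positive formulas. Existential formulas are preserved by homomorphisms, by induction.

One known result is needed: every satisfiable formula of PDL with converse has a finite model [12, 14]. It follows that PDL formulas which agree on the finite members of $\mathbb K$ agree on all of $\mathbb K$. For the epistemic class, replace each $a$ with $(a\cup a^-)^*$.

**Theorem 5.2.** *A PDL formula is persistent over $\mathbb K$ if and only if it is equivalent over $\mathbb K$ to a positive PDL formula.*

As in other homomorphism preservation theorems, notably Rossman's [17], the proof passes to a saturated model in which existential formulas determine everything else. Fix a monotone $\varphi$. All formulas below use only its atoms $Q$.

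### 5.1 Models of topics

A set $\Sigma$ of existential formulas is *adequate* if it satisfies three conditions:

- it contains the literals;
- it is closed under subformulas, tests included;
- with $\langle\mathfrak A,s\rangle$, it contains all formulas $\langle\mathfrak A,s'\rangle$ and $\Diamond_a\langle\mathfrak A,s'\rangle$.

Every finite set of existential formulas lies in a finite adequate set. Write $\mathrm{th}_\Sigma(M,w)$ for the set of members of $\Sigma$ true at $(M,w)$.

**Definition 5.3 (The model $E_\Sigma$).** The worlds of $E_\Sigma$ are the sets $\mathrm{th}_\Sigma(M,w)$ with $M\in\mathbb K$. An atom holds at $\tau$ iff it belongs to $\tau$. In the epistemic case, $\tau R_a\sigma$ iff $\tau$ and $\sigma$ contain the same formulas of the form $\Diamond_a\alpha$. In the other case, $\tau R_a\sigma$ iff
$$\alpha\in\sigma\ \text{ implies }\ \Diamond_a\alpha\in\tau,\qquad\text{for all }\Diamond_a\alpha\in\Sigma.\tag{1}$$

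So in the epistemic case, $a$'s relation is the total relation cut along each topic $\Diamond_a\alpha$ in $\Sigma$. Its edges also satisfy (1), by reflexivity. In both cases $E_\Sigma\in\mathbb K$.

**Lemma 5.4.** *For every $M\in\mathbb K$, the map $\mathrm{th}_\Sigma$ is a homomorphism from $M$ to $E_\Sigma$. Moreover, $\mathrm{th}_\Sigma(E_\Sigma,\tau)=\tau$ for every world $\tau$.*

*Proof.* The first claim is immediate, and it shows that the members of $\tau$ are true at $\tau$. For the other inclusion, use induction on the formula. Literals, constants, $\land$ and $\lor$ are clear, because $\tau$ is the theory of an actual world. The case of $\Diamond_a$ follows from (1).

For $\langle\mathfrak A,s\rangle$, go backwards along an accepting run and show that $\langle\mathfrak A,s'\rangle\in\sigma$ at each of its stages $(\sigma,s')$. At an accepting state this formula is valid. At a test, use the induction hypothesis for the tested formula. At an $a$-step, use (1). ∎

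Now let $\Sigma$ be finite. Let $M\otimes E_\Sigma$ consist of the pairs $(w,\tau)$ that agree on $Q$, with componentwise relations and the common valuation. For $M\in\mathbb K$, this model is in $\mathbb K$. Both projections are homomorphisms, and so is the map $\iota(w):=(w,\mathrm{th}_\Sigma(M,w))$.

By Lemma 5.4 and the second projection, every member of $\Sigma$ true at $(w,\tau)$ belongs to $\tau$. Call $(w,\tau)$ *tight* if all members of $\tau$ are true there. Every $\iota(w)$ is tight.

**Lemma 5.5.** *Let $\Sigma$ be finite and adequate, and let $\tau$ be a world of $E_\Sigma$.*

1. *There is an existential $\varepsilon_\tau$ that holds at $(M,w)$ iff $(w,\tau)$ is a tight world of $M\otimes E_\Sigma$.*
2. *Let the tests of $\mathfrak A$ be Boolean combinations of members of $\Sigma$, and let $s$ be a state. There is an existential $\theta_\tau$ that holds at $(M,w)$ iff $\mathfrak A$ has an accepting run in $M\otimes E_\Sigma$ from $((w,\tau),s)$ that visits only tight worlds.*

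*Proof.* This is the familiar translation of product update into PDL [4], with attention to negations. Let $\nu_\sigma$ be the conjunction of the literals in $\sigma$. For existential $\alpha$, define an existential $\alpha^\sigma$ saying that $(w,\sigma)$ exists and satisfies $\alpha$. For literals and constants, take $\nu_\sigma\land\alpha$. Treat $\land$ and $\lor$ componentwise, and put
$$(\Diamond_a\alpha)^\sigma:=\nu_\sigma\land\bigvee_{\sigma R_a\sigma'}\Diamond_a\alpha^{\sigma'}.$$
For an automaton, use states $(s',\sigma)$, accepting when $s'$ is. An $a$-transition also moves $\sigma$ along $R_a$. A test $\beta?$ keeps $\sigma$ and becomes $\beta^\sigma?$. Insert the test $\nu_\sigma?$ at every visit to $(s',\sigma)$. Then $\varepsilon_\tau:=\bigwedge_{\alpha\in\tau}\alpha^\tau$ proves the first claim.

For the second, use the same product automaton, but insert $\varepsilon_\sigma?$ at every visit to $(s',\sigma)$. At a tight world $(v,\sigma)$, the outcome of each original test depends only on $\sigma$. So replace that test with $\top?$ or $\bot?$ accordingly. ∎

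### 5.2 The preservation theorem

Let $U$ be the model $E_\Sigma$ for the set of *all* existential formulas, and let $\mathrm{th}$ be the corresponding theory map.

**Lemma 5.6.** *On $U$, every PDL formula is equivalent to a Boolean combination of existential formulas.*

*Proof.* Use induction on the formula. Since $\Diamond_a\psi$ is given by an automaton whose only test is $\psi?$, it is enough to treat $\langle\mathfrak A,s\rangle$. By the induction hypothesis, one may assume that its tests are Boolean combinations of members of a finite adequate $\Sigma$. Let $\delta_\tau$ be the Boolean combination saying that the true members of $\Sigma$ are exactly those in $\tau$. The claim is that, on $U$,
$$\langle\mathfrak A,s\rangle\ \leftrightarrow\ \bigvee_\tau(\delta_\tau\land\theta_\tau).$$

From left to right, $\iota$ turns an accepting run in $U$ into an accepting run through tight worlds of $U\otimes E_\Sigma$.

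From right to left, let $\delta_\tau\land\theta_\tau$ hold at $u=\mathrm{th}(M,w)$. By Lemma 5.4, it holds at $(M,w)$. So there is an accepting run in $M\otimes E_\Sigma$ from $(w,\tau)=\iota(w)$. Apply the homomorphism $\mathrm{th}$ from $M\otimes E_\Sigma$ to $U$. By Lemma 5.4, it preserves the truth and the falsity of existential formulas, and hence the outcome of every test. The image is therefore an accepting run in $U$. It starts at $u$, because $\iota$ and the first projection show that $w$ and $\iota(w)$ satisfy the same existential formulas. ∎

*Proof of Theorem 5.2.* Existential formulas are monotone, since the inclusion of a submodel is a homomorphism. For the converse, Lemma 5.6 makes $\varphi$ equivalent on $U$ to a Boolean combination $\beta$ of members of a finite adequate $\Sigma$.

Let $M\in\mathbb K$ be finite. Then $\{(u,x)\mid u\subseteq\mathrm{th}(M,x)\}$ is a simulation from $U$ to $M$. Indeed, suppose $u\subseteq\mathrm{th}(M,x)$ and $uR_au'$. By (1), each finite conjunction of members of $u'$ holds at some $a$-successor of $x$. There are finitely many successors, so one of them satisfies all of $u'$.

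In the other direction, $\mathrm{th}$ is a homomorphism from $M$ to $U$. By Lemma 2.6, $(M,w)$ and $(U,\mathrm{th}(M,w))$ therefore agree on $\varphi$. By Lemma 5.4, they agree on $\beta$. Hence $\varphi$ and $\beta$ agree on the finite members of $\mathbb K$, and so on all of $\mathbb K$.

Finally, $\varphi$ is equivalent to the disjunction of those $\varepsilon_\tau$ for which $\beta$ holds at $(E_\Sigma,\tau)$. If $\varphi$ holds at $w$, the tight world $\iota(w)$ provides a true disjunct. If a disjunct $\varepsilon_\tau$ holds at $w$, then the tight world $(w,\tau)$ satisfies $\beta$, and hence $\varphi$. By Lemma 2.6, the first projection carries $\varphi$ to $w$. ∎

Common knowledge, its relativised version and announcements all translate into PDL [4]. This covers the cases of Section 4.

**Corollary 5.7.** *A formula with knowledge, common knowledge, relativised common knowledge and announcements is persistent over $\mathbb K$ if and only if it is equivalent over $\mathbb K$ to a positive PDL formula.*

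## 6 Discussion

A first concern might be that the trees in Section 3 are infinite, while most applications use finite models. For $\mathcal L_C$ and PDL this makes no difference. As in Fact 2.5, $\varphi$ is persistent exactly when $(\varphi\land t)\to\langle t!\rangle\varphi$ is valid for a fresh atom $t$. The same holds with both notions restricted to finite models. This implication is expressible in PDL, so persistence over finite models implies persistence over all models of the class. Hence Theorem 3.1 for $\mathcal L_C$ and Theorem 5.2 also hold over finite models.

These two characterisations are effective as well. Validity in PDL with converse is decidable [12, 14], so one can test a formula for persistence and then search for its positive equivalent. The theorems guarantee that the search ends.

One might also wonder why common knowledge on epistemic models behaves better than its variants. The reason can be read off Lemma 3.5. A modality $\Diamond_\Delta$ with $\Gamma\not\subseteq\Delta$ changes the height by at most one, so the overlap between slices hides their boundaries from it. A modality with $\Gamma\subseteq\Delta$ can cross any number of heights, but it can also cross the new connections in both directions, and it cannot inspect the route taken. Relativisation allows such inspection, and directed relations prevent the way back. These are the two failures exhibited in Section 4.

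## 7 Summary and further work

This paper has characterised the formulas whose truth survives all public communication. For epistemic logic with common knowledge they are, up to equivalence, the positive formulas, as van Benthem's conjecture predicted. The same holds with common distributed knowledge. The characterisation fails with announcements, with relativised common knowledge and over arbitrary relations. In those cases the persistent formulas are captured by positive PDL, and PDL itself has the Łoś–Tarski property.

Some questions remain. Theorem 3.1 bounds the depth of the positive equivalent polynomially, and it is not clear whether the original depth always suffices. The best bounds on its size are not determined here either. Finally, the proof needs the modalities to be closed under intersection. The language with distributed and common knowledge for all groups, but without common distributed knowledge, does not in general have this closure. Its persistent formulas have positive equivalents using common distributed knowledge, and one would like to know whether that operator can be avoided.
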